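\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\fs}{f_{\alpha,\beta}}
\newcommand{\mus}{\mu_{\alpha,\beta}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Lower error bounds for SDEs with H\"older or Sobolev drift]{A short proof of sharp lower error bounds for strong approximation of SDEs with a drift coefficient of H\"older or Sobolev regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider scalar stochastic differential equations (SDEs) with additive noise, and methods that approximate the solution at time $1$ from $n$ values and $n$ time integrals of the driving Brownian motion. Ellinger, M\"uller-Gronbach and Yaroslavtseva proved that for every $\alpha\in(0,1)$ there is a bounded $\alpha$-H\"older continuous drift coefficient for which each such method has an $L^1$-error of at least $c\,n^{-(1+\alpha)/2}$. They also proved a version with a logarithmic loss for drift coefficients of Sobolev regularity $\alpha$.

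We give a short, self-contained proof of both results, for the same drift coefficients. After removal of the drift, the error of a method is the final value of a martingale, and the method has no influence on a fixed proportion of the increments of this martingale. Burkholder's weak-type inequality then reduces the problem to a single time step, which is handled by one Cameron--Martin shift. The proof uses neither a coupling of noise nor an upper error bound. In the Sobolev case it also gives a smaller power of the logarithm.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

Let $W=(W_t)_{t\in[0,1]}$ be a one-dimensional Brownian motion, let $x_0\in\R$, and let $\mu\colon\R\to\R$ be bounded and measurable. By \cite{V80}, the stochastic differential equation (SDE)
\begin{equation}\label{sde}
\begin{aligned}
dX_t&=\mu(X_t)\,dt+dW_t,\quad t\in[0,1],\\
X_0&=x_0
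\end{aligned}
\end{equation}
has a unique strong solution $X$. This article is about the minimal error
\[
e_n(\mu)=\inf_{\substack{t_1,\dots,t_n\in[0,1]\\ g\colon\R^{2n}\to\R\text{ measurable}}}
\EE\Bigl[\Bigl|X_1-g\Bigl(W_{t_1},\dots,W_{t_n},\int_0^{t_1}W_u\,du,\dots,\int_0^{t_n}W_u\,du\Bigr)\Bigr|\Bigr].
\]
A lower bound for $e_n(\mu)$ is a lower bound for the $L^p$-error, $p\ge1$, of the Euler scheme, of the Wagner--Platen scheme, and of any other method that uses values and integrals of $W$ at $n$ fixed times.

For $\alpha\in(0,1)$ let $C^\alpha(\R)$ be the set of $\alpha$-H\"older continuous functions on $\R$. If $\mu\in C^\alpha(\R)$ is bounded, then the Euler scheme attains every $L^p$-error rate below $(1+\alpha)/2$, see \cite{BDG21}. For smooth drift coefficients and methods that use only values of $W$, sharp lower bounds were obtained in \cite{MG04,HHMG19}. The H\"older case was settled by Ellinger, M\"uller-Gronbach and Yaroslavtseva with the following result, which is Theorem~2 in \cite{EMGY25} and contains Theorem~1 of that paper.

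\begin{theorem}\label{thmH}
Let $\alpha\in(0,1)$. There are a bounded $\mu\in C^\alpha(\R)$ and $c\in(0,\infty)$ such that for all $n\in\N$,
\[
e_n(\mu)\ge \frac{c}{n^{(1+\alpha)/2}}.
\]
\end{theorem}

Next, for $\alpha\in(0,1)$ and $q\in[1,\infty)$ let $\mathsf W^{\alpha,q}(\R)$ be the set of measurable $f\colon\R\to\R$ with
\[
[f]_{\alpha,q}^q=\int_\R\int_\R\frac{|f(x+y)-f(x)|^q}{|y|^{1+\alpha q}}\,dx\,dy<\infty.
\]
For bounded $\mu\in\mathsf W^{\alpha,p}(\R)$ with $p\ge2$, the Euler scheme again attains every $L^p$-error rate below $(1+\alpha)/2$, see \cite{DGL23}. A matching lower bound, up to a logarithm, was proved in \cite{EMGY24} for $\alpha>1/2$, $p=2$ and methods that use only values of $W$. The general case is Theorem~3 in \cite{EMGY25}. We prove it in a slightly stronger form.

\begin{theorem}\label{thmS}
Let $\alpha\in(0,1)$, $p\in[1,\infty)$ and $\eps\in(0,\infty)$. There are a compactly supported $\mu\in C^\alpha(\R)\cap\bigcap_{q\ge p}\mathsf W^{\alpha,q}(\R)$ and $c\in(0,\infty)$ such that for all $n\in\N$,
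\[
e_n(\mu)\ge \frac{c}{(\ln(n+1))^{1/p+\eps}\,n^{(1+\alpha)/2}}.
\]
\end{theorem}

Such a $\mu$ is bounded and lies in every $L^q(\R)$. Theorem~3 in \cite{EMGY25} asks for $\mu\in\bigcap_{q\ge p^*}\mathsf W^{\alpha,q}(\R)$, where $p^*=\min(p,2)$, and has the exponent $2/(p^*)^2+\eps$ at the logarithm. Since $1/p^*\le 2/(p^*)^2$, it follows from Theorem~\ref{thmS} with $p^*$ in place of $p$.

We work with the Weierstrass-type drift coefficients of \cite{EMGY25}. For $\alpha\in(0,1)$ and $\beta\in[0,\infty)$ put
\begin{equation}\label{drift}
a_k=k^{-\beta}2^{-\alpha k},\qquad \fs(x)=\sum_{k=1}^\infty a_k\sin(2^kx),\qquad \mus=1_{[-2\pi,4\pi]}\,\fs.
\end{equation}
Both theorems are consequences of a single estimate.

\begin{theorem}\label{thmW}
Let $\alpha\in(0,1)$, $\beta\in[0,\infty)$ and $\mu\in\{\fs,\mus\}$. For every $x_0\in\R$ there is $c\in(0,\infty)$ such that for all $n\in\N$,
\[
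e_n(\mu)\ge \frac{c}{(\ln(n+1))^{\beta}\,n^{(1+\alpha)/2}}.
\]
\end{theorem}

The proof in \cite{EMGY25} extends the coupling of noise technique of \cite{MGY23}. It constructs a second Brownian motion that yields the same observations as $W$, and bounds the mean square distance of the two solutions from below by a recursion over the time steps. An upper error bound for a Milstein-type scheme is needed to control the remainders in this recursion, and again to pass from $L^2$ to $L^1$. The estimate for a single step rests on a lower bound for the density of $X_t$ and on an analysis of the support of a conditioned Brownian bridge. Later, Ellinger \cite{E25} introduced a local coupling that reduces the error at the final time to one-step quantities without any upper error bound. That reduction keeps the coupling and the recursion, and it concerns the mean square error of methods that use only values of $W$.

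Our proof needs none of these tools. It has two parts, which we sketch for $\beta=0$. Take a step size $h$ of order $1/n$.
\begin{enumerate}
\item Adding one period of a sine wave of height $\sqrt h$ to $W$ on an interval of length $h$ changes neither the increment nor the integral of $W$ over this interval. With probability bounded away from zero, it changes the integral of the drift by an amount of order $h^{1+\alpha/2}$. So this much uncertainty remains after one step.
\item Let $G$ be the transformation that makes $G(X)$ a martingale. On each interval without observation times, reveal first the increment and the integral of $W$, and only then the rest of the path. The second stage tells us nothing new about the output of the method, so the corresponding martingale increment of the error is the same for all methods. There are of order $n$ such increments. Burkholder's weak-type inequality adds them in squares and gives the bound $\sqrt n\,h^{1+\alpha/2}$ directly in $L^1$.
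\end{enumerate}

Several ingredients are taken from earlier work. The transformation $G$ is the classical scale function, cf.\ \cite{Z74}, and serves the same purpose in \cite{EMGY24,EMGY25}. From \cite{EMGY25} we also take the restriction to unobserved intervals in $[1/2,1]$, the comparison of $X$ with a Brownian motion over one step, and the idea of isolating the frequency $h^{-1/2}$ of the drift. Comparing two inputs that yield the same observations is the basic device of information-based complexity, see \cite{NW08}. A decomposition of the mean square error into orthogonal one-step terms was used for Brownian occupation time functionals in \cite{A21}. The weak-type inequality is due to Burkholder \cite{B66,B73}. Our contribution is the use of this inequality along the two-stage filtration, together with the one-step argument by a single shift.

Section~\ref{notation} fixes notation, and Section~\ref{trans} recalls the transformation. Section~\ref{prelim} treats a single time step. Theorem~\ref{thmW} is proved in Section~\ref{proofW}, and Theorems~\ref{thmH} and~\ref{thmS} are deduced in Section~\ref{proofHS}. The Appendix reproduces the short proof of Burkholder's inequality.

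\section{Notation}\label{notation}

We write $\|\cdot\|_\infty$ for the supremum norm, $\Leb$ for Lebesgue measure, and
\[
\omega(r)=\sup_{|x-y|\le r}|\mu(x)-\mu(y)|,\quad r\ge0,
\]
for the modulus of continuity of $\mu$. For $w\in C([0,1])$ let
\[
N(w)=\Bigl(w(1),\int_0^1w(u)\,du\Bigr).
\]
The filtration generated by $W$ and the null sets is denoted by $(\Fc_t)_{t\in[0,1]}$. For $0\le s<s+h\le1$ we put
\[
\Hc_{s,h}=\Fc_s\vee\sigma\Bigl(W_{s+h},\int_s^{s+h}W_u\,du\Bigr),
\]
so that $\Fc_s\subset\Hc_{s,h}\subset\Fc_{s+h}$.

From now on $\alpha$, $\beta$, $\mu$ and $x_0$ are as in Theorem~\ref{thmW}. All constants depend on these data only.

\section{The transformation}\label{trans}

The function $\mu$ is the sum of the functions $a_k\sigma_k$, where $\sigma_k(x)$ is $\sin(2^kx)$ or $1_{[-2\pi,4\pi]}(x)\sin(2^kx)$. In both cases $\sigma_k$ is Lipschitz continuous with constant $2^k$, and $|\sigma_k(y)|\le1$ and $|\int_0^y\sigma_k(z)\,dz|\le1$ for all $y\in\R$. Hence $\mu$ is continuous and bounded and has a bounded primitive. Define
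\[
G(x)=\int_0^x\exp\Bigl(-2\int_0^y\mu(z)\,dz\Bigr)\,dy,\quad x\in\R.
\]

\begin{lemma}\label{lemG}
There is $C\in[1,\infty)$ with $1/C\le G'\le C$. In particular, $G$ is a homeomorphism of $\R$. The process $(G(X_t))_{t\in[0,1]}$ is an $(\Fc_t)$-martingale.
\end{lemma}

\begin{proof}
The bounds on $G'$ hold because $\mu$ has a bounded primitive. Moreover, $G$ is twice continuously differentiable and $\mu G'+G''/2=0$. It\^o's formula gives $dG(X_t)=G'(X_t)\,dW_t$, and $G'$ is bounded.
\end{proof}

\section{Preliminary estimates}\label{prelim}

We begin with a standard consequence of Girsanov's theorem.

\begin{lemma}\label{lemGir}
Let $(b_t)_{t\in[0,1]}$ be progressively measurable with $|b|\le K$ for some $K\in(0,\infty)$, and let $Z_t=W_t+\int_0^tb_u\,du$. Then for every Borel set $A\subset C([0,1])$,
\[
\PP(W\in A)^2\le e^{K^2}\,\PP(Z\in A).
\]
\end{lemma}

\begin{proof}
Put $R=\exp(-\int_0^1b_u\,dW_u-\frac12\int_0^1b_u^2\,du)$. Then $\EE[R^2]\le e^{K^2}$, and $Z$ is a Brownian motion under the probability measure $R\,d\PP$, see \cite[Section 3.5]{KS91}. Apply the Cauchy--Schwarz inequality to $\PP(W\in A)=\EE[R\,1_A(Z)]$.
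\end{proof}

Only two further properties of $\mu$ are needed. To state them, put $\delta=1/200$ and $\varphi(u)=\sin(2\pi u)$ for $u\in[0,1]$. For $j\in\N$, $x\in\R$ and $w\in C([0,1])$ let
\[
F_j(x,w)=\int_0^1\mu\bigl(x+2^{-j}w(u)\bigr)\,du.
\]

\begin{lemma}\label{lemMu}
There is $L\in(0,\infty)$ such that for all $j\in\N$,
\begin{itemize}
\item[(i)] $\omega(2^{-j})\le La_j$,
\item[(ii)] the set $E_j=\{x\in[0,2\pi]\colon|F_j(x,0)-F_j(x,\varphi)|\ge6\delta a_j\}$ has Lebesgue measure at least $1/(4L)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the classical estimate for lacunary series, cf.\ \cite[Chapter II]{Zy02}. We have $a_{j+l}\le2^{-\alpha l}a_j$ for $l\ge0$, and $a_{j-l}\le(1+l)^\beta2^{\alpha l}a_j$ for $0\le l<j$. By the properties of the functions $\sigma_k$,
\[
\omega(2^{-j})\le\sum_{k\le j}2^{k-j}a_k+2\sum_{k>j}a_k
\le a_j\Bigl(\sum_{l\ge0}(1+l)^\beta2^{-(1-\alpha)l}+2\sum_{l\ge1}2^{-\alpha l}\Bigr),
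\]
and we let $L$ be the expression in parentheses.

For (ii), put $D(x)=F_j(x,0)-F_j(x,\varphi)$. If $x\in[0,2\pi]$, then $D(x)$ involves only points at which $\mu=\fs$. Since $\varphi(1-u)=-\varphi(u)$, we have $\int_0^1\sin(z\varphi(u))\,du=0$ for all $z\in\R$. The addition formula for the sine therefore gives, for $x\in[0,2\pi]$,
\[
D(x)=\sum_{k=1}^\infty a_k\,\kappa(2^{k-j})\sin(2^kx),\quad\text{where }\kappa(z)=\int_0^1\bigl(1-\cos(z\varphi(u))\bigr)\,du.
\]
From $1-\cos t\ge t^2/3$ for $|t|\le1$ we get $\kappa(1)\ge1/6$. Also $|D|\le\omega(2^{-j})\le La_j$. Hence
\[
\frac{a_j}2\le\pi\kappa(1)a_j=\int_0^{2\pi}D(x)\sin(2^jx)\,dx\le 12\pi\delta a_j+La_j\Leb(E_j).
\]
As $12\pi\delta<1/4$, this proves (ii).
\end{proof}

Fix $l\in\N$ with $L2^{-\alpha l}\le\delta$ and put $\rho=2^{-l}$. By Lemma~\ref{lemMu}(i), for all $j\in\N$,
\begin{equation}\label{small}
\omega(\rho2^{-j})\le La_{j+l}\le\delta a_j.
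\end{equation}
The next lemma says that $F_j(x,W)$ cannot be predicted well from $N(W)$.

\begin{lemma}\label{lemBM}
There is $\eta_1\in(0,1)$ such that for all $j\in\N$, all $x\in E_j$ and all measurable $\gamma\colon\R^2\to\R$,
\[
\PP\bigl(|F_j(x,W)-\gamma(N(W))|\ge2\delta a_j\bigr)\ge\eta_1.
\]
\end{lemma}

\begin{proof}
Let $A=\{w\in C([0,1])\colon|F_j(x,w)-\gamma(N(w))|\ge2\delta a_j\}$. If $\|w\|_\infty\le\rho$, then by \eqref{small},
\[
|F_j(x,w)-F_j(x,w+\varphi)|\ge|F_j(x,0)-F_j(x,\varphi)|-2\delta a_j\ge4\delta a_j.
\]
But $N(w)=N(w+\varphi)$, so at least one of $w$ and $w+\varphi$ lies in $A$. Lemma~\ref{lemGir}, applied to $b=-\varphi'$ and the set $A-\varphi$, gives $\PP(W+\varphi\in A)^2\le e^{4\pi^2}\PP(W\in A)$. Thus
\[
\PP(\|W\|_\infty\le\rho)\le\PP(W\in A)+\PP(W+\varphi\in A)\le2e^{2\pi^2}\,\PP(W\in A)^{1/2}.
\]
The left-hand side is positive and does not depend on $j$, $x$ or $\gamma$.
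\end{proof}

We now transfer this to one step of the SDE. Fix $j_0\in\N$ with $\|\mu\|_\infty2^{-j_0}\le\rho$.

\begin{lemma}\label{lemStep}
There is $\eta\in(0,1)$ with the following property. If $j\ge j_0$, $h=4^{-j}$, $s\in[1/2,1-h]$, and $U$ is an $\Hc_{s,h}$-measurable real random variable, then
\[
\PP\bigl(|X_{s+h}-U|\ge\delta a_jh\bigr)\ge\eta.
\]
\end{lemma}

\begin{proof}
The process $B_u=2^j(W_{s+hu}-W_s)$, $u\in[0,1]$, is a Brownian motion independent of $\Fc_s$, and $\Hc_{s,h}=\Fc_s\vee\sigma(N(B))$. By \eqref{sde},
\[
X_{s+h}=X_s+2^{-j}B_1+h\int_0^1\mu(X_{s+hu})\,du
\]
and $|X_{s+hu}-X_s-2^{-j}B_u|\le\|\mu\|_\infty h\le\rho2^{-j}$ for all $u\in[0,1]$. Put $\Gamma=(U-X_s-2^{-j}B_1)/h$. Then \eqref{small} yields
\begin{equation}\label{freeze}
|X_{s+h}-U|\ge h\bigl(|F_j(X_s,B)-\Gamma|-\delta a_j\bigr).
\end{equation}
Since $\Gamma$ is $\Hc_{s,h}$-measurable, we can write $\Gamma=\gamma(\cdot,N(B))$ with an $\Fc_s\otimes\mathcal B(\R^2)$-measurable $\gamma\colon\Omega\times\R^2\to\R$. We condition on $\Fc_s$ and apply Lemma~\ref{lemBM} on the event $\{X_s\in E_j\}$. Together with \eqref{freeze} this gives
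\[
\PP\bigl(|X_{s+h}-U|\ge\delta a_jh\bigr)\ge\PP\bigl(|F_j(X_s,B)-\Gamma|\ge2\delta a_j\bigr)\ge\eta_1\,\PP(X_s\in E_j).
\]
Finally, Lemma~\ref{lemGir} with $b=\mu(X)$ shows that
\[
\PP(X_s\in E_j)\ge e^{-\|\mu\|_\infty^2}\,\PP(x_0+W_s\in E_j)^2.
\]
On $[0,2\pi]$, the Gaussian density of $x_0+W_s$ is bounded away from zero, uniformly in $s\in[1/2,1]$. By Lemma~\ref{lemMu}(ii), the right-hand side therefore has a positive lower bound that does not depend on $j$ or $s$.
\end{proof}

\section{Proof of Theorem~\ref{thmW}}\label{proofW}

We use Burkholder's weak-type inequality \cite{B66,B73} in the following form. A proof is given in the Appendix.

\begin{lemma}\label{lemB}
For every real martingale $(M_k)_{k=0,\dots,r}$ and every $\lambda\in(0,\infty)$,
\[
\lambda\,\PP\Bigl(\sum_{k=1}^r(M_k-M_{k-1})^2\ge\lambda^2\Bigr)\le3\,\EE[|M_r|].
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thmW}]
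Let $n\in\N$ and $t_1,\dots,t_n\in[0,1]$, and let $\widehat X$ be a measurable function of the observations $W_{t_k}$ and $\int_0^{t_k}W_u\,du$, $k=1,\dots,n$. We may assume that $\widehat X$ is integrable, since otherwise its error is infinite. Put
\[
Z=G(X_1)-G(\widehat X).
\]
By Lemma~\ref{lemG}, $Z$ is integrable and $|Z|\le C|X_1-\widehat X|$.

Let $j$ be the smallest integer with $j\ge j_0$ and $4^{j-1}\ge n$, and put $h=4^{-j}$ and $m=4^{j-1}$. Divide $[1/2,1]$ into $2m$ intervals of length $h$. At most $n\le m$ of them contain one of the points $t_k$ in their interior. So we can choose $m$ of them that do not, and we denote their left endpoints by $s_1<\dots<s_m$. Consider the martingale of conditional expectations of $Z$ along the filtration
\begin{equation}\label{filt}
\Hc_{s_1,h}\subset\Fc_{s_1+h}\subset\Hc_{s_2,h}\subset\Fc_{s_2+h}\subset\dots\subset\Hc_{s_m,h}\subset\Fc_{s_m+h}\subset\Fc_1.
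\end{equation}
Its final value is $Z$, and its increments include
\[
\Delta_i=\EE[Z\mid\Fc_{s_i+h}]-\EE[Z\mid\Hc_{s_i,h}],\quad i=1,\dots,m.
\]

Fix $i$ and write $s=s_i$. Let $\mathcal K=\sigma(W_u-W_{s+h}\colon u\in[s+h,1])$. The observations with $t_k\le s$ are $\Fc_s$-measurable. All others have $t_k\ge s+h$, and they are measurable with respect to $\Hc_{s,h}\vee\mathcal K$, because $W_{s+h}$ and $\int_0^{s+h}W_u\,du$ are $\Hc_{s,h}$-measurable. Hence $G(\widehat X)$ is measurable with respect to $\Hc_{s,h}\vee\mathcal K$. Since $\mathcal K$ is independent of $\Fc_{s+h}$ and $\Hc_{s,h}\subset\Fc_{s+h}$, it follows that
\[
\EE[G(\widehat X)\mid\Fc_{s+h}]=\EE[G(\widehat X)\mid\Hc_{s,h}].
\]
Thus $\widehat X$ cancels from $\Delta_i$, and the martingale property of $G(X)$ gives
\[
\Delta_i=G(X_{s+h})-G(U),\quad\text{where }U=G^{-1}\bigl(\EE[G(X_1)\mid\Hc_{s,h}]\bigr).
\]
By Lemmas~\ref{lemG} and~\ref{lemStep}, with $\theta=\delta a_jh/C$,
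\[
\PP(|\Delta_i|\ge\theta)\ge\eta,\quad i=1,\dots,m.
\]

Let $J$ be the number of indices $i$ with $|\Delta_i|\ge\theta$. Then
\[
\eta m\le\EE[J]\le\eta m/2+m\,\PP(J\ge\eta m/2).
\]
So with probability at least $\eta/2$ we have $J\ge\eta m/2$, and hence $\sum_{i=1}^m\Delta_i^2\ge\theta^2\eta m/2$. Lemma~\ref{lemB} with $\lambda=\theta\sqrt{\eta m/2}$, applied along the filtration \eqref{filt}, now yields
\[
\EE\bigl[|X_1-\widehat X|\bigr]\ge\frac{\EE[|Z|]}{C}\ge\frac{(\eta/2)^{3/2}}{3C}\,\theta\sqrt m
=\frac{\delta\,(\eta/2)^{3/2}}{6C^2}\;j^{-\beta}\,(4^j)^{-(1+\alpha)/2}.
\]
By the choice of $j$ we have $4^j\le4^{j_0+1}n$, so $j$ is at most a constant multiple of $\ln(n+1)$. This completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thmH} and~\ref{thmS}}\label{proofHS}

\begin{proof}[Proof of Theorem~\ref{thmH}]
For $j\in\N$ and $2^{-j-1}<y\le2^{-j}$, Lemma~\ref{lemMu}(i) gives $\omega(y)\le L(2y)^\alpha$. As $\fs$ and $\mus$ are bounded, both belong to $C^\alpha(\R)$, for every $\beta\ge0$. Now apply Theorem~\ref{thmW} to $\mu=f_{\alpha,0}$.
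\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmS}]
Let $\beta=1/p+\eps$ and $\mu=\mus$. This function has compact support, it lies in $C^\alpha(\R)$ by the previous proof, and Theorem~\ref{thmW} gives the lower bound. It remains to show that $[\mu]_{\alpha,q}<\infty$ for $q\ge p$. The function $x\mapsto|\mu(x+y)-\mu(x)|$ is bounded by $\omega(|y|)$ and vanishes outside a set of measure $12\pi$. Therefore
\[
[\mu]_{\alpha,q}^q\le24\pi\int_0^\infty\frac{\omega(y)^q}{y^{1+\alpha q}}\,dy.
\]
The integral over $[1/2,\infty)$ is finite because $\omega$ is bounded. By Lemma~\ref{lemMu}(i), the integral over $[2^{-j-1},2^{-j}]$ is at most $(2^\alpha L)^qj^{-\beta q}$ for every $j\in\N$. These bounds are summable since $\beta q>1$.
\end{proof}

\section*{Appendix}

The following stopping argument is Burkholder's, see \cite{B73}.

\begin{proof}[Proof of Lemma~\ref{lemB}]
Put $M_{r+1}=M_r$ and $d_k=M_k-M_{k-1}$. Let $\tau$ be the first $k\in\{0,\dots,r\}$ with $|M_k|>\lambda$, and let $\tau=r+1$ if there is none. By optional stopping, $\EE[|M_\tau|]\le\EE[|M_r|]$, and hence $\PP(\tau\le r)\le\EE[|M_r|]/\lambda$.

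Let $S=\sum_{1\le k<\tau}d_k^2$. On $\{\tau\ge1\}$, summing the identities $d_k^2=M_k^2-M_{k-1}^2-2M_{k-1}d_k$ over $k<\tau$ gives
\[
S+2\sum_{k=1}^{\tau}M_{k-1}d_k=2M_{\tau-1}M_\tau-M_{\tau-1}^2-M_0^2\le2\lambda|M_\tau|.
\]
On $\{\tau=0\}$ the left-hand side vanishes, so the same bound holds. The sum on the left has mean zero, because $1_{\{k\le\tau\}}M_{k-1}$ is predictable and bounded by $\lambda$. Thus $\EE[S]\le2\lambda\,\EE[|M_r|]$. Since $S=\sum_{k=1}^rd_k^2$ on $\{\tau=r+1\}$, we conclude that
\[
\PP\Bigl(\sum_{k=1}^rd_k^2\ge\lambda^2\Bigr)\le\PP(\tau\le r)+\frac{\EE[S]}{\lambda^2}\le\frac{3\,\EE[|M_r|]}{\lambda}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{A21}
R.~Altmeyer, Approximation of occupation time functionals, \emph{Bernoulli} 27 (2021). arXiv:1706.03418.

\bibitem{B66}
D.~L. Burkholder, Martingale transforms, \emph{Ann. Math. Statist.} 37 (1966), 1494--1504.

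\bibitem{B73}
D.~L. Burkholder, Distribution function inequalities for martingales, \emph{Ann. Probab.} 1 (1973), 19--42.

\bibitem{BDG21}
O.~Butkovsky, K.~Dareiotis and M.~Gerencs\'er, Approximation of SDEs: a stochastic sewing approach, \emph{Probab. Theory Related Fields} 181 (2021), 975--1034.

\bibitem{DGL23}
K.~Dareiotis, M.~Gerencs\'er and K.~L\^e, Quantifying a convergence theorem of Gy\"ongy and Krylov, \emph{Ann. Appl. Probab.} 33 (2023). arXiv:2101.12185.

\bibitem{E25}
S.~Ellinger, The local coupling of noise technique and its application to lower error bounds for strong approximation of SDEs with irregular coefficients, arXiv:2505.00656 (2025).

\bibitem{EMGY24}
S.~Ellinger, T.~M\"uller-Gronbach and L.~Yaroslavtseva, On optimal error rates for strong approximation of SDEs with a drift coefficient of fractional Sobolev regularity, arXiv:2402.13732 (2024).

\bibitem{EMGY25}
S.~Ellinger, T.~M\"uller-Gronbach and L.~Yaroslavtseva, Sharp lower error bounds for strong approximation of SDEs with a drift coefficient of H\"older or Sobolev regularity using a Weierstra{\ss} scale, arXiv:2504.20728 (2025).

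\bibitem{HHMG19}
M.~Hefter, A.~Herzwurm and T.~M\"uller-Gronbach, Lower error bounds for strong approximation of scalar SDEs with non-Lipschitzian coefficients, \emph{Ann. Appl. Probab.} 29 (2019), 178--216.

\bibitem{KS91}
I.~Karatzas and S.~E. Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, New York, 1991.

\bibitem{MG04}
T.~M\"uller-Gronbach, Optimal pointwise approximation of SDEs based on Brownian motion at discrete points, \emph{Ann. Appl. Probab.} 14 (2004), 1605--1642.

\bibitem{MGY23}
T.~M\"uller-Gronbach and L.~Yaroslavtseva, Sharp lower error bounds for strong approximation of SDEs with discontinuous drift coefficient by coupling of noise, \emph{Ann. Appl. Probab.} 33 (2023), 1102--1135.

\bibitem{NW08}
E.~Novak and H.~Wo\'zniakowski, \emph{Tractability of Multivariate Problems. Volume I: Linear Information}, European Mathematical Society, Z\"urich, 2008.

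\bibitem{V80}
A.~Yu. Veretennikov, On strong solutions and explicit formulas for solutions of stochastic integral equations, \emph{Mat. Sb.} 111(153) (1980), 434--452.

\bibitem{Z74}
A.~K. Zvonkin, A transformation of the phase space of a diffusion process that removes the drift, \emph{Mat. Sb.} 93(135) (1974), 129--149.

\bibitem{Zy02}
A.~Zygmund, \emph{Trigonometric Series}, 3rd ed., Cambridge University Press, Cambridge, 2002.

\end{thebibliography}

\end{document}
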